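\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}

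\title{The exact state space of the Volterra Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all locally integrable kernels $K$ and input curves $g_0$ for which the Volterra Heston model exists. Up to sign, $K$ must have a resolvent of the first kind made of a nonnegative atom at zero and a non-increasing density, and $g_0$ must be the convolution of $K$ with a nonnegative measure. The adjusted forward curve is a continuous strong Markov process on this cone of curves. We compute the support of its law and all its invariant closed convex cones. We also give necessary and sufficient conditions for the spot variance to exist and to be continuous. As an application, we find the largest and the smallest invariant cone of the multifactor square-root process.
\end{abstract}

\section{Introduction}
In the Volterra Heston model of \cite{ALP}, a price $S$ and its variance $V\ge0$ satisfy
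\begin{align}
dS_t&=S_t\sqrt{V_t}\,dB_t,\quad S_0>0,\label{E:S}\\
V_t&=g_0(t)+\int_0^tK(t-s)\big(-\lambda V_s\,ds+\nu\sqrt{V_s}\,dW_s\big),\label{E:V}
\end{align}
where $\lambda\in\R$, $\nu>0$, and $B,W$ are Brownian motions with correlation $\rho\in[-1,1]$. The kernel $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ gives the Heston model for $\alpha=1$ and the rough Heston model \cite{ER} for $\alpha\in(\frac12,1)$. Once integrated in time, the equation makes sense for all $K,g_0\in L^1_\loc$, which covers the hyper-rough range $\alpha\in(0,\frac12]$, see \cite{AJ,JuR}.

The constraint $V\ge0$ restricts both $K$ and $g_0$. Abi Jaber and El Euch \cite{AE} take $K$ nonnegative, non-increasing and continuous on $(0,\infty)$, with an $L^2$-H\"older condition and a nonnegative non-increasing resolvent of the first kind. They construct solutions for $g_0$ in a set $\mathcal G_K$ of H\"older curves. Their main theorem says that the adjusted forward curve
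\begin{equation}\label{E:gt}
g_t(y)=\E\Big[V_{t+y}+\lambda\int_0^yK(y-s)V_{t+s}\,ds\ \Big|\ \Fc_t\Big],\quad y\ge0,
\end{equation}
stays in $\mathcal G_K$, and that the model restarts from $(S_t,g_t)$.

Since then, Cuchiero and Teichmann \cite{CT} have defined an invariant cone through resolvents of the second kind. Abi Jaber, Bayer and Breneis \cite{ABB} relate the two cones, and construct explicit polyhedral ones for sums of exponentials. Existence has been extended to $L^1$-kernels \cite{AJ} and to nonnegativity preserving kernels \cite{Alf,AAS}. The widest class of convolution kernels we know of is that of Xu \cite{Xu}, who obtains existence and uniqueness for potential measures of extended Bernstein functions. These are all sufficient conditions. Our aim is to find the exact ones, and to find which curves the process actually reaches.

Our results are the following.
\begin{enumerate}[(a)]
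\item Let $K,g_0\in L^1_\loc$ be nonzero, with no assumption on sign or regularity. A solution exists \emph{if and only if}, up to the sign of $K$,
\[
K*(a\delta_0+\ell)=1\quad\text{and}\quad g_0=K*\mu_0
\]
for a constant $a\ge0$, a non-increasing function $\ell$ and a measure $\mu_0\ge0$ (Theorem~\ref{T:main}). The same condition governs equations with general coefficients (Theorem~\ref{T:general}).
\item Whenever the model exists, $g_t=K*\mu_t$ for an explicit continuous strong Markov process of nonnegative measures (Theorem~\ref{T:markov}). We compute the support of $\mu_t$ and list the invariant closed convex cones (Theorem~\ref{T:support} and Corollary~\ref{C:cones}).
\item The integrated variance is singular unless $K\in L^2_\loc$. The variance is continuous if and only if $g_0$ and the Gaussian process $K*dW$ are continuous (Theorem~\ref{T:reg}).
\end{enumerate}
Together, (a) and (c) replace the hypotheses of the existence theorem of \cite{AE} by necessary and sufficient ones. As an application, we show that the $N$-factor square-root process has a largest and a smallest invariant cone. They are dual to each other, and they are not polyhedral for $N\ge4$ (Theorem~\ref{T:factor}).

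The main new points are the necessity in (a), the support in (b), and (c). The sufficiency in (a) and the transform formula are essentially contained in \cite{Xu}. We include short proofs of both, using the Hawkes approximation of \cite{JaR,Xu} and the duality argument of \cite{ALP,AJ}. Singularity was known for $K(t)=t^{-1/2}$ \cite{DFLM}, and the failure of absolute continuity for the hyper-rough fractional kernels \cite{JuR}. Necessary conditions for positivity in a different volatility model, with sums of exponentials as kernels, appear in \cite{GJJ}.

Section~\ref{S:exist} proves the classification. Section~\ref{S:markov} treats the Markovian structure and the support, Section~\ref{S:reg} the regularity of the variance, and Section~\ref{S:factor} the multifactor process. Appendix~\ref{A:sve} deals with general coefficients. Appendix~\ref{A:res} contains the deterministic lemmas and is independent of the stochastic arguments.

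\medskip\noindent\textbf{Notations:} $\Mc$ is the set of nonnegative Radon measures on $\R_+=[0,\infty)$, with the vague topology. We write $\bar\mu(t)=\mu([0,t])$ and $\bar f(t)=\int_0^tf$, and $\Delta_t\mu(A)=\mu(t+A)$ for $A\subset\R_+$. Functions vanish on $(-\infty,0)$, relations in $L^1_\loc$ hold almost everywhere, $*$ is convolution and $\Ec$ is the stochastic exponential. If $\omega_T$ is the $L^1$-modulus of continuity of $K1_{[0,T]}$, then $\omega_T(0+)=0$ and
\begin{equation}\label{E:modulus}
|(K*f)(t)-(K*f)(t-h)|\le\omega_T(h)\sup_{[0,t]}|f|,\quad 0\le h\le t\le T.
\end{equation}
For $w\in\R$, $r_w\in L^1_\loc$ denotes the unique solution of $r_w+wK*r_w=K$.

\section{Existence and uniqueness: the exact condition}\label{S:exist}
Fix $K,g_0\in L^1_\loc(\R_+,\R)$. As in \cite{AJ}, a \emph{weak solution} is a continuous local martingale $M$ with $M_0=0$, on some filtered probability space, whose bracket $X=\langle M\rangle$ satisfies
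\begin{equation}\label{E:X}
X=\bar g_0+K*Z,\qquad Z=-\lambda X+\nu M .
\end{equation}
The price is $S=S_0\Ec(M^S)$, where $M^S$ is a continuous local martingale with $\langle M^S\rangle=X$ and $\langle M^S,M\rangle=\rho X$. Such an $M^S$ always exists on an extension of the space. For $K\in L^2_\loc$, \eqref{E:X} holds if and only if $X=\int_0^\cdot V_s\,ds$ for a nonnegative $V$ solving \eqref{E:V} $dt\otimes\P$-a.e. This is the stochastic Fubini theorem, see \cite[Lemma~2.1]{AJ}.

The equation is unchanged if $K,\lambda,\rho,M$ all change sign. Replacing $(X,M,g_0)$ by $(X/\nu^2,M/\nu,g_0/\nu^2)$ reduces it to $\nu=1$.

To guess the condition, suppose that $K$ and $g_0$ are smooth, that $K*(a\delta_0+\ell)=1$ with $a>0$, and that $g_0=K*\mu_0$. Then, for $t>0$,
\[
a\,dV_t=\mu_0(dt)-(\ell'*V)_t\,dt-(\ell(0)+\lambda)V_t\,dt+\nu\sqrt{V_t}\,dW_t .
\]
When $V_t=0$ only the first two terms remain. They point upwards for every past exactly when $\mu_0\ge0$ and $\ell'\le0$. This suggests the following definitions.

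Let $\Kc$ be the set of $K\in L^1_\loc$ such that
\begin{equation}\label{E:class}
K*L=1\ \text{ for some }L=a\delta_0+\ell(t)\,dt,\quad a\ge0,\quad \ell\in L^1_\loc\text{ non-increasing on }(0,\infty).
\end{equation}
No sign is imposed on $\ell$. We take $\ell$ right-continuous and set $\Pi=-d\ell$, a nonnegative measure on $(0,\infty)$. Kernels in $\Kc$ are nonnegative by Lemma~\ref{L:kernel}. For $K\in\Kc$ let
\[
\Pc_K=\{K*\mu:\mu\in\Mc\}.
\]
A curve $g=K*\mu$ determines its measure through $\bar\mu=L*g$.

\begin{theorem}\label{T:main}
Let $K,g_0\in L^1_\loc$ be nonzero, $\lambda\in\R$ and $\nu>0$. Equation \eqref{E:X} has a weak solution if and only if, possibly after replacing $K$ by $-K$,
\begin{equation}\label{E:cond}
K\in\Kc\quad\text{and}\quad g_0\in\Pc_K .
\end{equation}
In that case the law of $(S,X,Z)$ is unique.
\end{theorem}

The necessity rests on the fact that the drift can be changed at will.

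\begin{lemma}\label{L:girsanov}
Fix $T,c>0$.
\begin{enumerate}[(i)]
\item Let $M$ be a locally square-integrable martingale with $M_0=0$ and continuous $X=\langle M\rangle$. Suppose that $X=\bar g_0+K*Z$ and $|Z|\le cX+\nu|M|$ up to a stopping time $\tau\le T$. Then $\E[X_\tau+\sup_{[0,\tau]}M^2]\le C$, where $C$ depends only on $T,c,\nu,K$ and a bound for $\sup_{[0,T]}|\bar g_0|$.
\item Given a weak solution and a continuous local martingale $N$ with $N_0=0$ and $d\langle N\rangle\le c\,dX$, the process $\Ec(N)$ is a martingale.
\item Given a weak solution and a bounded predictable $\theta$, there is a probability $\Q^\theta\sim\P$ under which $Z=\int_0^\cdot\theta\,dX+\nu M^\theta$ on $[0,T]$, where $M^\theta$ is a continuous square-integrable martingale with bracket $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By localization we may assume that $X_\tau$ is bounded. On $[0,\tau]$ we have $X\le\xi+c|K|*X$, with $\xi=\sup_{[0,T]}|\bar g_0|+\nu\|K\|_{L^1(0,T)}\sup_{[0,\tau]}|M|$. Iterating gives $X_\tau\le C\xi$. Doob's inequality then yields $\E X_\tau\le C(1+(\E X_\tau)^{1/2})$, and the claim follows.

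(ii) Let $\tau_n=\inf\{t:X_t\ge n\}$ and $\Q_n=\Ec(N)_{\tau_n\wedge T}\cdot\P$, a probability by Novikov's criterion. Under $\Q_n$, $M-\langle M,N\rangle$ is a local martingale up to $\tau_n\wedge T$, and $|\langle M,N\rangle|\le\sqrt c\,X$. By (i), $\Q_n(\tau_n\le T)\le C/n$. Hence $\E[\Ec(N)_T]\ge\Q_n(\tau_n>T)\to1$.

(iii) Apply (ii) to $N=\nu^{-1}\int_0^\cdot(\theta+\lambda)\,dM$, then Girsanov's theorem and (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\emph{Necessity.} Fix $T$ and a bounded measurable $\theta:\R_+\to\R$. By Lemma~\ref{L:girsanov}(iii), the non-decreasing function $x(t)=\E^{\Q^\theta}[X_t]$ satisfies $x=\bar g_0+K*\int_0^\cdot\theta\,dx$ on $[0,T]$. So $x$ is absolutely continuous, and its derivative is the unique solution of
\begin{equation}\label{E:linear}
v^\theta=g_0+K*(\theta v^\theta).
\end{equation}
Thus $v^\theta\ge0$ for every such $\theta$. Lemma~\ref{L:rigid} shows that this forces \eqref{E:cond}.

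\emph{Sufficiency.} Let $\nu=1$ and $g_0=K*\mu_0$. For $n\ge1$ set $r=r_{n+\lambda}$, which is nonnegative by Lemma~\ref{L:kernel}. Let $H$ be the Hawkes process with intensity
\[
n^2(r*\mu_0)(t)+n\int_{[0,t)}r(t-s)\,dH_s .
\]
It does not explode: the mean $m$ of $H$ stopped at its $k$-th jump satisfies $m\le n^2r*\bar\mu_0+nr*m$, so it is locally bounded uniformly in $k$.

Write $n^2X^n$ for the compensator of $H$, and let $M^n=H/n-nX^n$. Then $\langle M^n\rangle=X^n$, $[M^n]=X^n+M^n/n$ and $X^n=r*(\bar\mu_0+M^n+nX^n)$. By \eqref{E:variation} the last identity reads
\[
X^n=K*(\bar\mu_0-\lambda X^n+M^n).
\]
Lemma~\ref{L:girsanov}(i) and \eqref{E:modulus} show that $(X^n)$ is tight in $C(\R_+)$. Therefore $(M^n)$ is tight \cite[VI.4.13]{JS}. Its jumps have size $1/n$, so along a subsequence $(X^n,M^n)$ converges in law to a continuous pair $(X,M)$, which satisfies \eqref{E:X}. A limit of local martingales with uniformly bounded jumps is a local martingale, and the quadratic variations converge jointly \cite[IX.1.19 and VI.6.29]{JS}. Hence $M$ is a local martingale with bracket $X$.

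Uniqueness is part of Theorem~\ref{T:transform} below.
\end{proof}

\begin{example}
\begin{enumerate}[(i)]
\item Nonzero completely monotone kernels in $L^1_\loc$ belong to $\Kc$ \cite[Theorem~5.5.4]{GLS}. For $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $0<\alpha<1$, the measure $\mu_0$ is the Riemann--Liouville derivative $D^\alpha g_0$. So a curve $\xi$ is the forward variance curve of a rough or hyper-rough Heston model if and only if $D^\alpha\xi+\lambda\xi$ is a nonnegative measure.
\item Let $K\in\Kc$ and $g_0=V_0+\theta\bar K$, with constants $V_0>0$ and $\theta\in\R$. Then $g_0=K*(V_0L+\theta\,dt)$, so a solution exists if and only if $V_0\ell(\infty)+\theta\ge0$. For $\theta=0$ this says that $K$ is completely positive in the sense of \cite{CN}.
\item The following kernels admit no solution for any $g_0\ne0$. The kernel $t^{\alpha-1}$ with $\alpha>1$ is excluded because $t=(K*\bar L)(t)$ forces $\bar K(t)\ge ct$ near $0$. Nonzero kernels that vanish on an interval are excluded by Lemma~\ref{L:mollifier}. The positive decreasing kernel $e^{-t^2}$ is excluded because its resolvent of the first kind has $\ell'(0)=2$.
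\end{enumerate}
\end{example}

We turn to the Fourier--Laplace transform, which needs no further assumption on the kernel.

\begin{theorem}\label{T:transform}
Let $K\in\Kc$ and $g_0=K*\mu_0$ with $\mu_0\in\Mc$. Let $u,f:[0,T]\to\mathbb C$ be bounded and measurable, with $\re u\in[0,1]$ and $\re f\le0$. The equation
\begin{equation}\label{E:riccati}
\psi=K*F,\qquad F=f+\tfrac12(u^2-u)+(\rho\nu u-\lambda)\psi+\tfrac{\nu^2}2\psi^2,
\end{equation}
has a unique continuous solution on $[0,T]$. It satisfies $\re\psi\le0$, and for every weak solution
\begin{equation}\label{E:transform}
\E\exp\Big(\int_0^Tu(T-s)\,d\log S_s+\int_0^Tf(T-s)\,dX_s\Big)=\exp\big((\psi*\mu_0)(T)\big).
\end{equation}
In particular, the equation on $[0,T]$ determines the law of $(S,X,Z)$ on $[0,T]$.
\end{theorem}
\begin{proof}
By Banach's fixed point theorem, $\psi$ exists and is unique as long as it stays bounded. Work on a compact interval of existence. The real part $y=\re\psi$ solves $y=K*(h_1+\theta_1y)$, with $\theta_1$ real and bounded, and
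\[
h_1=\re f+\tfrac12\big((\re u)^2-\re u\big)-\tfrac12\big((\im u)^2+2\rho\nu\im u\im\psi+\nu^2(\im\psi)^2\big)\le0 .
\]
By \eqref{E:variation}, $y=r_w*(h_1+(\theta_1+w)y)$. Taking $w\ge\sup|\theta_1|$ and iterating gives $y\le0$.

Next write $\psi=K*(h+\theta\psi)$ with $h=f+\frac12(u^2-u)$. Here $\theta$ is bounded and $\re\theta\le c:=\nu+|\lambda|$, so $|\theta+w|\le w+c+1$ for large $w$. Then $|\psi|\le r_w*(|h|+(w+c+1)|\psi|)$. Iteration and \eqref{E:variation} give $|\psi|\le r_{-c-1}*|h|$. So $\psi$ is global.

Let $\mu_t\in\Mc$ be the measure that Lemma~\ref{L:shift} associates with the path $Z$. For every bounded measurable $\Phi$ and $t\le T$, almost surely
\[
\int_0^t\Phi(T-s)\,dX_s+(K*\Phi*\mu_t)(T-t)=(K*\Phi*\mu_0)(T)+\int_0^t(K*\Phi)(T-s)\,dZ_s .
\]
Indeed, for $\Phi=1_{[T-y,T]}$ both sides equal $K*(\bar\mu_0+Z_{\cdot\wedge t})(y)$, by \eqref{E:restart} and integration by parts. The general case follows by a monotone class argument. Take $\Phi=F$ and set
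\begin{align*}
Y_t&=\int_0^tu(T-s)\,d\log S_s+\int_0^tf(T-s)\,dX_s+(\psi*\mu_t)(T-t),\\
N_t&=\int_0^tu(T-s)\,dM^S_s+\nu\int_0^t\psi(T-s)\,dM_s .
\end{align*}
The identity and the definition of $F$ give $Y_t=Y_0+N_t-\frac12\langle N\rangle_t$, so $e^Y$ is a local martingale. Since $\re\psi\le0$ and $\mu_t\ge0$, we have $|e^Y|\le\Ec(\int_0^\cdot\re u(T-s)\,dM^S_s)$. The right side is a martingale by Lemma~\ref{L:girsanov}(ii), hence so is $e^Y$. As $\psi(0)=0$, this proves \eqref{E:transform}.

Purely imaginary $u$ and $f$ determine the law of $(S,X)$. Finally, $Z$ is a function of $X$, because $\bar Z=L*X-1*\bar\mu_0$.
\end{proof}

\section{Markovian structure and support}\label{S:markov}
From now on $K\in\Kc$ and $g_0=K*\mu_0$ with $\mu_0\in\Mc$. For $s>0$, define $\Pi_s\in\Mc$ by $\Pi_s([0,y])=\ell(s)-\ell(s+y)$. Given a weak solution, set $g_t=K*\mu_t$, where
\begin{equation}\label{E:mut}
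\mu_t=\Delta_t\mu_0+m_t\delta_0+\int_0^t\Pi_{t-s}\,dX_s,\qquad m_t=\mu_0([0,t))+Z_t-\int_0^t\ell(t-s)\,dX_s .
\end{equation}
The next theorem extends the restart and invariance statements of \cite[Theorem~3.1]{AE} to all data for which the model exists.

\begin{theorem}\label{T:markov}
Almost surely, $g_t\in\Pc_K$ for all $t\ge0$, and $t\mapsto\mu_t$ is continuous in $\Mc$. For every finite stopping time $\tau$, the processes $X^{(\tau)}=X_{\tau+\cdot}-X_\tau$ and $Z^{(\tau)}=Z_{\tau+\cdot}-Z_\tau$ satisfy
\begin{equation}\label{E:shifted}
X^{(\tau)}=\bar g_\tau+K*Z^{(\tau)} .
\end{equation}
Both $(\mu_t)$ and $(S_t,\mu_t)$ are time-homogeneous strong Markov processes, and the law of $(\mu_t)$ depends continuously on $\mu_0\in\Mc$.
\end{theorem}
\begin{proof}
The first two sentences are Lemma~\ref{L:shift}, applied path by path.

When $\re u=0$, the local martingale $e^Y$ in the proof of Theorem~\ref{T:transform} is bounded by $1$. That proof therefore applies to \eqref{E:shifted}, and gives \eqref{E:transform} conditionally on $\Fc_\tau$, with $\mu_\tau$ in place of $\mu_0$. So, given $\Fc_\tau$, the triple $(S_{\tau+\cdot},X^{(\tau)},Z^{(\tau)})$ has the law of the model started from $(S_\tau,g_\tau)$. Since \eqref{E:restart} characterizes $\mu_t$, the measure $\mu_{\tau+t}$ is obtained from $(\mu_\tau,Z^{(\tau)})$ in the same way as $\mu_t$ is obtained from $(\mu_0,Z)$. This is the strong Markov property.

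If $\mu_0^k\to\mu_0$, then $K*\bar\mu_0^k\to K*\bar\mu_0$ locally uniformly. As in the proof of Theorem~\ref{T:main}, the corresponding pairs $(X^k,M^k)$ are tight and their limit points solve \eqref{E:X}. Uniqueness and the continuity statement of Lemma~\ref{L:shift} conclude the proof.
\end{proof}

Conditional expectations in \eqref{E:shifted} give $\bar g_t=\E[X^{(t)}+\lambda K*X^{(t)}\,|\,\Fc_t]$. So $g_t$ is the adjusted forward curve \eqref{E:gt}. By Theorem~\ref{T:main}, $\Pc_K$ is its largest possible state space.

We now determine which part of $\Pc_K$ is reached. Let $\mu_0\ne0$ and $t_0=\inf\supp\mu_0$, and set
\[
\Ac=\{z\in C(\R_+):\ z=0\text{ on }[0,t_0]\text{ and }\bar g_0+K*z\text{ is non-decreasing}\}.
\]
For $t\in(0,\infty]$, let $\Cc_t\subset\Mc$ be the closed convex cone generated by $\delta_0$ and $\{\Pi_s:0<s<t\}$.

\begin{theorem}\label{T:support}
For all $\lambda\in\R$ and $\nu>0$, the support of the law of $Z$ in $C(\R_+)$ is $\Ac$. For $t\le t_0$ we have $\mu_t=\Delta_t\mu_0$. For $t>t_0$,
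\begin{equation}\label{E:support}
\supp\,{\rm Law}(\mu_t)=\Delta_t\mu_0+\Cc_{t-t_0}.
\end{equation}
\end{theorem}
\begin{proof}
The function $\E X=r_\lambda*\bar\mu_0$ vanishes on $[0,t_0]$, so $X$ and $Z$ vanish there. This settles the case $t\le t_0$, and shows that $Z$ lies in the closed set $\Ac$. Let $(\phi_n)$ be the mollifiers of Lemma~\ref{L:mollifier}.

\emph{Step 1: regular paths are dense in $\Ac$.} Let $z\in\Ac$ and $x=\bar g_0+K*z$. The smooth paths $z_n=(1-\frac1n)\phi_n*z$ converge to $z$ locally uniformly, and each vanishes on some $[0,t_1]$ with $t_1>t_0$. Moreover,
\[
\bar g_0+K*z_n=\tfrac1n\bar g_0+(1-\tfrac1n)\big[(K-\phi_n*K)*\bar\mu_0+\phi_n*x\big],
\]
and the bracket is non-decreasing. By Lemma~\ref{L:mollifier}, $g_0=K*\mu_0$ is bounded away from zero on compact subsets of $(t_0,\infty)$. It is therefore enough to fix $T$ and treat paths $z$ with the following properties: $z$ is $C$-Lipschitz on $[0,T]$ for some $C>0$, $z=0$ on $[0,t_1]$, and $x=\bar g_0+K*z$ is non-decreasing with $x'\ge c>0$ on $[t_1,T]$.

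\emph{Step 2: $Z$ follows a regular path with positive probability.} Take any $h>0$ with $4C\omega_T(h)\le c$. Set $\eps=2Ch$, $Y=Z-z$ and $\tau=\inf\{t:|Y_t|\ge\eps\}\wedge T$. Since $X=x+K*Y$, we have $X_\tau\le A:=x(T)+\eps\bar K(T)$. By \eqref{E:modulus},
\begin{equation}\label{E:clock}
X_\tau-X_{\tau-h}\ge ch-\eps\,\omega_T(h)\ge ch/2\quad\text{if }\tau-h\ge t_1 .
\end{equation}
Use Lemma~\ref{L:girsanov}(iii) with the feedback $\theta=-n\,{\rm sgn}(Y)$. On an extension of the space, $M^\theta=\widetilde W_X$ for a $\Q^\theta$-Brownian motion $\widetilde W$. Brownian paths are uniformly continuous on $[0,A]$, so for some $n\ge4CT/(ch)$ the event
\[
E=\big\{\nu|\widetilde W_v-\widetilde W_u|\le\eps/4+n(v-u)/2\ \text{ for all }0\le u\le v\le A\big\}
\]
has positive $\Q^\theta$-probability.

Suppose that $E$ occurs and $|Y_\tau|=\eps$. Let $\tau'$ be the last zero of $Y$ before $\tau$. Since $Y$ has constant sign on $(\tau',\tau]$,
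\[
\eps\le\eps/4-\tfrac n2(X_\tau-X_{\tau'})+|z(\tau)-z(\tau')| .
\]
Thus $|z(\tau)-z(\tau')|>Ch$, which forces $\tau-h\ge\tau'\vee t_1$. Now \eqref{E:clock} gives $\eps\le\eps/4-nch/4+CT\le\eps/4$, a contradiction. Hence $\sup_{[0,T]}|Z-z|<\eps$ on $E$. As $\Q^\theta\sim\P$ and $\eps$ is arbitrarily small, the support of $Z$ is $\Ac$.

\emph{Step 3: the support of $\mu_t$.} The inclusion $\subset$ in \eqref{E:support} follows from \eqref{E:mut}, because $m_t\ge0$ and $dX$ is atomless and carried by $[t_0,\infty)$.

For the converse, the map $z\mapsto\mu_t$ is continuous on $\Ac$, so the support contains the closure of its range. Fix $m\ge0$ and $0\le v\in C_c^\infty((t_0,t))$. Let $\zeta_n$ be continuous and non-decreasing, with $\zeta_n=0$ on $[0,t-\frac1n]$ and $\zeta_n(t)=1$. For large $n$, the path $z_n=-\phi_n*\bar\mu_0+L*v+m\zeta_n$ lies in $\Ac$, since
\[
x_n:=\bar g_0+K*z_n=(K-\phi_n*K)*\bar\mu_0+\bar v+mK*\zeta_n
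\]
is a sum of three non-decreasing functions. The first and the third tend to $0$ at time $t$, so $dx_n\to v\,ds$ in total variation on $[0,t]$. Also $z_n(t)\to-\mu_0([0,t))+(\ell*v)(t)+m$. By \eqref{E:cdf}, the measures associated with $z_n$ converge to
\[
\Delta_t\mu_0+m\delta_0+\int_{t_0}^t\Pi_{t-s}\,v(s)\,ds .
\]
Since $s\mapsto\Pi_s$ is vaguely right-continuous, these limits are dense in $\Delta_t\mu_0+\Cc_{t-t_0}$.
\end{proof}

Call $\Dc\subset\Mc$ \emph{invariant} if $\mu_0\in\Dc$ implies $\mu_t\in\Dc$ almost surely, for all $t$.

\begin{corollary}\label{C:cones}
A closed convex cone $\Dc\ne\{0\}$ in $\Mc$ is invariant if and only if $\Cc_\infty\subset\Dc$ and $\Delta_t\Dc\subset\Dc$ for all $t>0$. The smallest such cone is $\Cc_\infty$.
\end{corollary}
\begin{proof}
Sufficiency is immediate from Theorem~\ref{T:support}. Conversely, let $\Dc$ be invariant and $0\ne\mu_0\in\Dc$. Then $\Dc$ contains $\Delta_t\mu_0$ for all $t$. For $t>t_0$ and $\pi\in\Cc_{t-t_0}$, it also contains $\frac1n(\Delta_t\mu_0+n\pi)$, hence $\pi$. So $\Cc_\infty\subset\Dc$.

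It remains to see that $\Cc_\infty$ is invariant. For $t>0$ we have $\Delta_t\delta_0=0$ and $\Delta_t\Pi_s=\Pi(\{s+t\})\delta_0+\Pi_{s+t}$. So the process stays in $\Cc_\infty$ when $\mu_0$ is a finite nonnegative combination of generators. Continuity of the law in $\mu_0$ extends this to all of $\Cc_\infty$.
\end{proof}

\section{Regularity of the variance}\label{S:reg}
The solutions of \cite{AE} have a continuous spot variance. We now decide exactly when this is the case. For $K\in L^2_\loc$ we write $I(\sigma)_t=\int_0^tK(t-s)\sigma_s\,dW_s$.

\begin{theorem}\label{T:reg}
Let $K\in\Kc$ and $0\ne g_0\in\Pc_K$.
\begin{enumerate}[(i)]
\item If $K\in L^2_\loc$, then $dX$ is almost surely absolutely continuous. Otherwise it is almost surely singular.
\item $X$ has almost surely a continuous derivative $V$ on $\R_+$ if and only if $K\in L^2_\loc$ and both $g_0$ and the Gaussian process $I(1)$ have continuous versions.
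\end{enumerate}
\end{theorem}

The proof of (i) is a removable singularity argument in the spirit of \cite{BF}. For (ii) we use the following form of Hajek's mean comparison \cite{Haj}.

\begin{lemma}\label{L:hajek}
Let $k\in L^2([s,T],\R^m)$, let $\xi$ be an $\Fc_s$-measurable random vector, $\Phi:\R^m\to\R_+$ convex, and $\sigma$ bounded and predictable. If $|\sigma|\le c$, then
\[
\E\Big[\Phi\Big(\xi+\int_s^Tk\sigma\,dW\Big)\,\Big|\,\Fc_s\Big]\le\E\Big[\Phi\Big(\xi+c\int_s^Tk\,dW\Big)\,\Big|\,\Fc_s\Big].
\]
If $|\sigma|\ge c\ge0$, the reverse inequality holds.
\end{lemma}
\begin{proof}
By monotone approximation and mollification, assume that $\Phi$ is smooth with bounded derivatives. Then assume $k$ continuous, by approximation in $L^2$. The function $U(t,y)=\E\Phi(y+c\int_t^Tk\,dW)$ is convex in $y$. By It\^o's formula, $U(t,\xi+\int_s^tk\sigma\,dW)$ has drift $\frac12(\sigma_t^2-c^2)\,k^\top D^2U\,k$, which has the required sign.
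\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
By Lemma~\ref{L:girsanov}(iii) and uniqueness, the laws of $X$ on $[0,T]$ for different $\lambda$ are equivalent. So we take $\lambda=0$ and $\nu=1$. Below, $\|\cdot\|_p$ is the norm of $L^p(0,T)$.

\emph{Part (i).} The case $K\in L^2_\loc$ was recalled after \eqref{E:X}. Let $K\notin L^2_\loc$ and $f_\eps=\eps^{-1}1_{[0,\eps]}$. Theorem~\ref{T:transform} with $u=0$ and $f=-f_\eps$ provides $\chi_\eps=-\psi\ge0$ with $\chi_\eps=K*(f_\eps-\frac12\chi_\eps^2)$. Since $K*\frac12\chi_\eps^2\le K*f_\eps$, the family $(\chi_\eps)$ is bounded in $L^2_\loc$ by \eqref{E:mass}. Along a sequence $\eps\to0$ we thus have $\chi_\eps\to\chi\ge0$ weakly in $L^2_\loc$, and $\frac12\chi_\eps^2\,dt\to\eta$ in $\Mc$. In the limit $\chi=K*(\delta_0-\eta)$.

If $\eta(\{0\})<1$, then $\sum_{j\ge0}\eta^{*j}$ is a Radon measure and $K=\chi*\sum_j\eta^{*j}\in L^2_\loc$, which is excluded. So $\eta(\{0\})\ge1$, and therefore $\chi=0$. As $\chi_\eps\ge0$, it follows that $\|\chi_\eps\|_1\to0$. By \eqref{E:transform},
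\[
\int_0^T\E\big[1-e^{-(X_t-X_{t-\eps})/\eps}\big]\,dt\le\bar\mu_0(T)\,\|\chi_\eps\|_1\to0 .
\]
Hence $X'=0$ almost everywhere, almost surely.

\emph{Part (ii), sufficiency.} The supremum of a continuous Gaussian process on $[0,T]$ is integrable. Apply Lemma~\ref{L:hajek} to maxima and to moduli of continuity over finite sets of times. It shows that, for $|\sigma|\le c$, $I(\sigma)$ has a continuous version with $\E\|I(\sigma)\|_\infty\le Cc$. On the event $\{\|V\|_\infty\le R\}$ we have $V=g_0+I(\sqrt{V\wedge R})$ almost everywhere. So it suffices to prove $\|V\|_\infty<\infty$ almost surely.

We claim that, with $C$ independent of $p\ge2$,
\begin{equation}\label{E:interp}
\|\sigma\|_{2p}\le1\text{ a.s.}\quad\Longrightarrow\quad\E\|I(\sigma)\|_p\le C .
\end{equation}
The part $\sigma1_{\{|\sigma|\le1\}}$ is covered by the previous bound. For $k\ge0$ let $\sigma_k=\sigma1_{\{2^k<|\sigma|\le2^{k+1}\}}$. Then $\|\sigma_k\|_2\le2^{-k(p-1)}$. H\"older's inequality and the It\^o isometry give
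\[
\E\|I(\sigma_k)\|_p\le\big(\E\|I(\sigma_k)\|_2\big)^{2/p}\big(\E\|I(\sigma_k)\|_\infty\big)^{1-2/p}\le C\,2^{-2k(p-1)/p}\,2^{k(1-2/p)}=C\,2^{-k}.
\]
Summing over $k$ proves \eqref{E:interp}.

The inequalities of Burkholder--Davis--Gundy and Young give $\E\|V\|_{2p}^{2p}\le C_p(1+\E\|V\|_p^p)$ for $p\ge1$. Starting from $p=1$, we get $\|V\|_p<\infty$ almost surely for all finite $p$. Let $\tau=\inf\{t:\int_0^tV_s^p\,ds\ge R^p\}\wedge T$, and apply \eqref{E:interp} to $\sigma=\sqrt{V/R}\,1_{[0,\tau]}$. This yields
\[
R\,\P(\|V\|_p\ge R)\le\E\|V1_{[0,\tau]}\|_p\le\|g_0\|_p+C\sqrt R .
\]
Letting $p\to\infty$ and then $R\to\infty$ gives $\|V\|_\infty<\infty$ almost surely.

\emph{Part (ii), necessity.} Let $V$ be continuous. Since $\E X=\bar g_0\ne0$, part (i) gives $K\in L^2_\loc$. Also, some event $\{2c<V_s<3c\}$ with $c>0$ has positive probability. We condition on it. Let $\tau$ be the first exit time of $V$ from $(c,4c)$ after $s$. For $t>s$ set
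\begin{gather*}
\xi_t=g_0(t)+\int_0^sK(t-u)\sqrt{V_u}\,dW_u,\qquad\Gamma_t=\int_s^tK(t-u)\,dW_u,\\
\widetilde V_t=\xi_t+\int_s^tK(t-u)\sqrt{V_{u\wedge\tau}}\,dW_u .
\end{gather*}
There is a countable dense set $D\subset(s,\infty)$ such that $\widetilde V_t=V_t$ almost surely on $\{t\le\tau\}$, for $t\in D$.

Let $\Phi(y)=\max|y_t-y_{t'}|$, the maximum running over finitely many pairs of times in $D$. This is a seminorm, so $(\E\Phi(\Gamma)^2)^{1/2}\le\kappa\,\E\Phi(\Gamma)$ with a universal constant $\kappa$ \cite[Corollary~3.2]{LT}. Lemma~\ref{L:hajek} and the symmetry of $\Gamma$ give
\begin{gather*}
m:=\E[\Phi(\widetilde V)|\Fc_s]\ge\max\big(\Phi(\xi),\sqrt c\,\E\Phi(\Gamma)\big),\\
\E[\Phi(\widetilde V)^2|\Fc_s]^{1/2}\le\Phi(\xi)+2\kappa\sqrt c\,\E\Phi(\Gamma)\le(1+2\kappa)m .
\end{gather*}
By the Paley--Zygmund inequality, $\Phi(\widetilde V)\ge\frac12\sqrt c\,\E\Phi(\Gamma)$ with probability at least $2p_0:=\frac14(1+2\kappa)^{-2}$.

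Choose $h>0$ with $\P(\tau<s+2h)\le p_0$. Suppose that all pairs lie in $(s,s+2h]$ and satisfy $|t-t'|\le\delta$. Then, with probability at least $p_0$, the $\delta$-modulus of continuity of $V$ on $[s,s+2h]$ is at least $\frac12\sqrt c\,\E\Phi(\Gamma)$. As $V$ is continuous, $\sup_\Phi\E\Phi(\Gamma)\to0$ when $\delta\to0$. Hence $I(1)$ has a continuous version on $[0,2h]$.

To pass to $\R_+$, apply Lemma~\ref{L:shift} with $\mu_0=\delta_0$, $z=0$ and $t=h$. It gives $K^h:=K1_{[0,h]}=K*(\delta_0-\pi)$, for some $\pi\in\Mc$ carried by $[h,\infty)$. So $K^h*dW=I(1)-\pi*I(1)$ has a continuous version on $[0,2h]$. This process is stationary on $[h,\infty)$, so it has one on $\R_+$. The same then holds for $I(1)=\sum_{j\ge0}\pi^{*j}*(K^h*dW)$, a locally finite sum.

Finally, remove the conditioning. By the first paragraph of the sufficiency proof and localization, $I(\sqrt V)$ has a continuous version. Hence so does $g_0=V-I(\sqrt V)$.
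\end{proof}

\begin{example}
Let $g_0=1$ and $K(t)=\int_e^\infty e^{-tx}x^{-1/2}(\log x)^{-q}\,dx$. This kernel is completely monotone. Near $0$, both $K(t)$ and $t|K'(t)|$ are of order $t^{-1/2}\log(1/t)^{-q}$. For $q\le\frac12$, $dX$ is singular. For $q>\frac12$, the increments of $I(1)$ over a short time $h$ have variance of order $\log(1/h)^{1-2q}$. By the criteria of Dudley and Sudakov \cite{LT}, $V$ has a continuous version if and only if $q>1$. None of these kernels satisfies the H\"older condition of \cite{AE}.
\end{example}

\section{Application: the multifactor square-root process}\label{S:factor}
Fix $c_1,\dots,c_N>0$ and $0\le\gamma_1<\dots<\gamma_N$. Equip $\R^N$ with $\langle u,v\rangle=\sum_ic_iu_iv_i$, and let $\mathbf 1=(1,\dots,1)$. Consider
\begin{equation}\label{E:U}
dU^i_t=(-\gamma_iU^i_t-\lambda V_t)\,dt+\nu\sqrt{V_t}\,dW_t,\qquad V_t=\langle U_t,\mathbf 1\rangle\ge0 .
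\end{equation}
By variation of constants, this is equivalent to \eqref{E:V} with $K(y)=\sum_ic_ie^{-\gamma_iy}$ and $g_t(y)=\sum_ic_iU^i_te^{-\gamma_iy}$.

The function $\beta\mapsto\sum_ic_i/(\beta-\gamma_i)$ has exactly $N-1$ zeros $\beta_j\in(\gamma_j,\gamma_{j+1})$. They are the usual exponents in the resolvent of $K$, see for instance \cite{GJJ}. Let $e_j=(1/(\beta_j-\gamma_i))_{i\le N}$. By partial fractions, $\mathbf 1,e_1,\dots,e_{N-1}$ is an orthogonal basis. Set
\[
p(s)=\sum_{j<N}\frac{e^{-\beta_js}}{\langle e_j,e_j\rangle}\,e_j,\qquad T_tu=\sum_{j<N}e^{-\beta_jt}\frac{\langle u,e_j\rangle}{\langle e_j,e_j\rangle}\,e_j .
\]
Let $C_t$ be the closed convex cone generated by $\mathbf 1$ and $\{p(s):0<s<t\}$. The dual cone of $C_\infty$ is
\[
C_\infty^*=\{u\in\R^N:\ \langle u,\mathbf 1\rangle\ge0\text{ and }\langle u,p(s)\rangle\ge0\text{ for all }s>0\}.
\]

\begin{theorem}\label{T:factor}
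\begin{enumerate}[(i)]
\item Equation \eqref{E:U} has a weak solution on $\R_+$ if and only if $U_0\in C_\infty^*$. The solution then stays in $C_\infty^*$.
\item For $0\ne U_0\in C_\infty^*$ and $t>0$, the support of the law of $U_t$ is $T_tU_0+C_t$. The smallest nonzero invariant closed convex cone is $C_\infty$.
\item The cones $C_\infty$ and $C_\infty^*$ coincide if and only if $N\le2$. They are polyhedral if and only if $N\le3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $g(y)=\sum_ic_iu_ie^{-\gamma_iy}$. The Laplace transforms satisfy $\hat g(-\beta_j)=-\langle u,e_j\rangle$ and $\hat K'(-\beta_j)=-\langle e_j,e_j\rangle$. Expanding $\hat g/\hat K$ and $1/\hat K$ in partial fractions gives $g=K*\mu^u$, with
\[
\mu^u=\frac{\langle u,\mathbf 1\rangle}{\langle\mathbf 1,\mathbf 1\rangle}\,\delta_0+\langle u,p(y)\rangle\,dy,\qquad\text{and}\qquad\Pi(dy)=\sum_{j<N}\frac{e^{-\beta_jy}}{\langle e_j,e_j\rangle}\,dy .
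\]
The linear map $u\mapsto\mu^u$ is injective, and $\mu^u\ge0$ if and only if $u\in C_\infty^*$. Moreover $\mu^{\mathbf 1}=\delta_0$, $\mu^{p(s)}=\Pi_s$, and $\Delta_t\mu^u=\mu^{T_tu}$ for $t>0$. The density of $\mu^u$ is analytic, so $t_0=0$ for $u\neq0$. Now (i) and (ii) follow from Theorems~\ref{T:main}, \ref{T:markov}, \ref{T:support} and Corollary~\ref{C:cones}.

For (iii), use the coordinates $\langle u,\mathbf 1\rangle$ and $\langle u,e_j\rangle$. For $N\le2$ both cones are the nonnegative orthant. For $N\ge3$, $C_\infty$ is the product of $\R_+$ and the convex cone over the arc
\[
\{(1,\xi^{\beta_2-\beta_1},\dots,\xi^{\beta_{N-1}-\beta_1}):\xi\in[0,1]\}.
\]
The arc is a segment for $N=3$. For $N\ge4$ it projects onto a strictly convex plane curve. So $C_\infty$, and with it its dual, is polyhedral exactly for $N\le3$. Finally, for $N\ge3$, the vector $u$ with $\mu^u=(e^{-\beta_1y}-e^{-\beta_2y})\,dy$ lies in $C_\infty^*$. It does not lie in $C_\infty$, because $\langle u,e_2\rangle<0$.
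\end{proof}

\begin{remark}
For $N=2$ the common cone is $\{\langle u,\mathbf 1\rangle\ge0,\ u_1\ge u_2\}$, the cone found in \cite{ABB}. For $N\ge4$, the polyhedral invariant cones of \cite{ABB} lie strictly between $C_\infty$ and $C_\infty^*$.
\end{remark}

\appendix
\section{Nonnegative solutions of stochastic Volterra equations}\label{A:sve}
Condition \eqref{E:cond} does not depend on the affine structure. Consider
\begin{equation}\label{E:sve}
V_t=g(t)+\int_0^tK(t-s)\big(b(V_s)\,ds+\sigma(V_s)\,dW_s\big),
\end{equation}
with $b,\sigma:\R_+\to\R$ continuous and of linear growth. In this appendix we keep the regularity assumptions of \cite{AE}. Namely, for some $\gamma\in(0,2]$ and all $T$,
\[
\int_0^hK(t)^2\,dt+\int_0^T(K(t+h)-K(t))^2\,dt=O(h^\gamma),
\]
and $g$ is locally H\"older of every order below $\gamma/2$.

We use two known facts. First, for Lipschitz coefficients on $\R$ there is a continuous strong solution \cite[Theorem~A.1]{AE}. Second, suppose that a continuous $V$ solves the equation up to a stopping time $\tau\le T$, with predictable coefficients bounded by $c(1+|V|)$. Then its H\"older norms of order below $\gamma/2$ on $[0,\tau]$ have moments of all orders, with bounds that depend on the coefficients only through $c$. This is the estimate of \cite[Lemmas~2.4 and~3.1]{ALP}, applied to the stopped coefficients.

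\begin{theorem}\label{T:general}
Assume that $\sigma(0)=0$, that $\sigma\ne0$ on $(0,\infty)$, and that $K$ and $g_0:=g+b(0)\bar K$ are nonzero. Then \eqref{E:sve} has a nonnegative continuous weak solution if and only if \eqref{E:cond} holds, up to the sign of $K$.
\end{theorem}
\begin{proof}
Replacing $(g,b)$ by $(g_0,b-b(0))$, we may assume $b(0)=0$.

\emph{Necessity.} Fix $T,\eps>0$ and a bounded measurable $\theta$. Let
\[
H_t=1_{\{V_t\ge\eps\}}\frac{\theta(t)V_t-b(V_t)}{\sigma(V_t)} .
\]
This process is bounded until $V$ reaches the level $n$, and the drift $b(V)+\sigma(V)H$ has linear growth. The moment bound shows, as in Lemma~\ref{L:girsanov}(ii), that $\Ec(\int H\,dW)$ is a martingale. Under the resulting measure, the mean $v_\eps\ge0$ of $V$ solves $v_\eps=g_0+K*(\theta v_\eps+e_\eps)$ on $[0,T]$, where $|e_\eps|\le\sup_{[0,\eps]}|b|+\eps\sup|\theta|$. Letting $\eps\to0$ gives $v^\theta\ge0$ in \eqref{E:linear}, and Lemma~\ref{L:rigid} applies.

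\emph{Sufficiency.} Changing the signs of $K,b,\sigma$ if needed, assume $K\in\Kc$. Choose Lipschitz $b_n,\sigma_n$ that vanish on $(-\infty,\frac1n]$, share a linear growth bound, and converge to $b,\sigma$ locally uniformly on $\R_+$. Let $V^n$ be the corresponding solution and $Z^n=\int_0^\cdot(b_n(V^n)\,ds+\sigma_n(V^n)\,dW)$. Then $\int_0^\cdot V^n\,ds=\bar g_0+K*Z^n$.

If $\tau=\inf\{t:V^n_t<0\}$ is finite, then $Z^n$ is constant on a right neighbourhood of $\tau$. By Lemma~\ref{L:shift}, $\int_0^\cdot V^n\,ds$ is non-decreasing there, which contradicts the definition of $\tau$. So $V^n\ge0$.

By the moment bound, $(V^n,Z^n)$ is tight in $C(\R_+,\R^2)$, and the martingale problem for $Z^n$ passes to the limit. A limit point therefore satisfies $V\ge0$, $\int_0^\cdot V\,ds=\bar g_0+K*Z$ and $dZ=b(V)\,dt+\sigma(V)\,dW$, on an extension of the space. The stochastic Fubini theorem gives \eqref{E:sve}.
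\end{proof}

\section{Convolutions and positive resolvents}\label{A:res}
Linear Volterra equations with an $L^1_\loc$ kernel and bounded coefficients have a unique $L^1_\loc$ solution, given by the Neumann series \cite{GLS}. Since $\delta_0-wr_w$ is the convolution inverse of $\delta_0+wK$,
\begin{equation}\label{E:variation}
y=g+K*h\quad\Longleftrightarrow\quad y=g-wr_w*g+r_w*(h+wy).
\end{equation}
For $K\ge0$ and $\mu\in\Mc$,
\begin{equation}\label{E:mass}
\bar\mu(T)\,\bar K(h)\le\int_0^{T+h}(K*\mu)(t)\,dt .
\end{equation}
We also use Titchmarsh's theorem: $\inf\supp(\alpha*\beta)=\inf\supp\alpha+\inf\supp\beta$ for nonzero signed Radon measures $\alpha,\beta$ on $\R_+$.

The first lemma is a variant of classical results. See \cite{CN} for $\ell\ge0$, and \cite{Kin} for a closely related class of bounded kernels. The inequalities $g\ge wr_w*g$ are those used in \cite{CT}.

\begin{lemma}\label{L:kernel}
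A nonzero $K\in L^1_\loc$ belongs to $\Kc$ if and only if $r_w\ge0$ for all $w\in\R$. In that case $K\ge0$, $\bar K>0$ on $(0,\infty)$, and $wr_w\to\delta_0$ vaguely as $w\to\infty$. Moreover, $g\in L^1_\loc$ belongs to $\Pc_K$ if and only if $g\ge wr_w*g$ for all $w>0$.
\end{lemma}
\begin{proof}
Let $K\in\Kc$. Then $r_w*(L+w\,dt)=1$, so $r_w\in\Kc$, and it is enough to show $K\ge0$. Take $0\le\varphi\in C_c^\infty((0,\infty))$ and $u=K*\varphi$. Integrating by parts in $\varphi=L*u'$ gives
\[
\varphi(t)=au'(t)+\ell(t)u(t)+\int_{(0,t]}(u(t)-u(t-s))\,\Pi(ds).
\]
Suppose that $u$ takes a negative value on $[0,T]$. For $p>0$, let $t$ minimize $e^{-pt}u(t)$ on $[0,T]$. Then $u(t)<0$, $u'(t)\le pu(t)$ and $u(t-s)\ge e^{-ps}u(t)$. Hence
\[
0\le\varphi(t)\le u(t)\Big(ap+\ell(T)+\int_{(0,T]}(1-e^{-ps})\,\Pi(ds)\Big).
\]
The identity $K*L=1$ forces $a>0$ or $\ell(0+)=\infty$. So the bracket is positive for large $p$, a contradiction. Thus $K\ge0$.

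Conversely, assume that all $r_w$ are nonnegative, so that $K=r_0\ge0$. For $w>0$ let $q=wr_w$. We have $K*q=K-r_w\le K$. By \eqref{E:mass}, the measures $q\,dt$ are locally bounded uniformly in $w$. So $r_w\to0$ in $L^1_\loc$, and every vague limit $\eta$ of $q\,dt$ satisfies $K*\eta=K$. Titchmarsh's theorem gives $\eta=\delta_0$. Since $r_w\le K$, it follows that $\bar K>0$ on $(0,\infty)$.

The function $\ell_w=w(1-\bar q)$ is non-increasing, and $K*\ell_w=\bar q\to1$. Fix $0<\eps<T$. Split $q=q_0+q_1$ with $q_0=q1_{[0,\eps]}$, and let $R=\sum_{j\ge1}q_0^{*j}$. From $wK=\sum_{j\ge1}q^{*j}$ we get $R=wK$ on $[0,\eps]$ and $wK\ge R*R*q_1$. Integrating the inequality over $[0,T+2\eps]$ gives
\begin{equation}\label{E:osc}
\ell_w(\eps)-\ell_w(T)=w\int_\eps^Tq\,dt\le\bar K(T+2\eps)/\bar K(\eps)^2 .
\end{equation}
Let $\kappa_w=(1+\int_0^1|\ell_w|)^{-1}$. By monotonicity $|\kappa_w\ell_w(\frac12)|\le2$. By \eqref{E:osc}, the functions $\kappa_w\ell_w$ are then uniformly bounded on each $[\eps,T]$, and uniformly bounded below on $(0,T]$. By Helly's theorem, along a subsequence $\kappa_w\to\kappa$ and $\kappa_w\ell_w\,dt\to L'=a\delta_0+\ell\,dt$ vaguely. Here $a\ge0$, $\ell$ is non-increasing, and $\kappa+a+\int_0^1|\ell|=1$. In the limit $K*L'=\kappa$. If $\kappa=0$ then $L'\ne0$, contradicting Titchmarsh's theorem. So $L'/\kappa$ satisfies \eqref{E:class}.

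Finally, if $g=K*\mu$ then $g-wr_w*g=r_w*\mu\ge0$. Conversely, suppose that $\mu^w:=w(g-wr_w*g)\ge0$ for all $w>0$. Then $K*\mu^w=wr_w*g\le g$. By \eqref{E:mass}, $\mu^w\,dt$ has a vague limit point $\mu\in\Mc$ as $w\to\infty$, and $K*\mu=g$.
\end{proof}

The next lemma is the core of the necessity proof. It shows that a single nonzero input curve already determines the structure of the kernel.

\begin{lemma}\label{L:rigid}
Let $K,g_0\in L^1_\loc$ be nonzero. Suppose that the solution $v^\theta$ of \eqref{E:linear} is nonnegative for every bounded measurable $\theta$. Then \eqref{E:cond} holds, up to the sign of $K$.
\end{lemma}
\begin{proof}
Let $t_0=\inf\supp g_0$. Every $v^\theta$ vanishes on $[0,t_0]$.

Suppose that some $r_w$ is not nonnegative. Choose $0\le\varphi\in C_c(\R_+)$ such that the continuous function $\chi(u)=\int_0^\infty\varphi(u+t)r_w(t)\,dt$ is negative at $t_0$. Then $\chi\le-\eps<0$ on $[t_0,s]$ for some $s>t_0$. Let $v_n=v^\theta$ with $\theta=n1_{[0,s]}-w$. By \eqref{E:variation},
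\[
v_n=g_0-wr_w*g_0+r_w*(n1_{[0,s]}v_n).
\]
Integrating against $\varphi$ gives $0\le C-\eps n\int_0^sv_n\,dt$, with $C$ independent of $n$. So $v_n\to0$ in $L^1(0,s)$, and along a subsequence $nv_n\,dt$ converges weakly on $[0,s]$ to a measure $\eta_+\ge0$. Passing to the limit in \eqref{E:linear} gives
\[
g_0=-K*\eta_+\quad\text{on }[0,s].
\]

The hypothesis also holds for $-K$, whose resolvents are the functions $-r_{-w}$. So if some $r_{w'}$ is not nonpositive, then $g_0=K*\eta_-$ on $[0,s']$, for some $s'>t_0$ and some measure $\eta_-\ge0$.

If both cases occur, then $K*(\eta_++\eta_-)=0$ on $[0,s\wedge s']$. By Titchmarsh's theorem,
\[
\inf\supp K+\inf\supp(\eta_++\eta_-)\ge s\wedge s' .
\]
As $0\le\eta_-\le\eta_++\eta_-$, this gives $g_0=K*\eta_-=0$ on $[0,s\wedge s']$, contradicting the definition of $t_0$.

Hence, after a change of sign, all $r_w$ are nonnegative. Also $g_0-wr_w*g_0=v^{-w}\ge0$ for all $w$. Lemma~\ref{L:kernel} concludes the proof.
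\end{proof}

\begin{lemma}\label{L:shift}
Let $K\in\Kc$, $\mu_0\in\Mc$ and $z\in C(\R_+)$ with $z(0)=0$. Suppose that $x=K*(\bar\mu_0+z)$ is non-decreasing on $[0,t]$. Define $m_t$ and $\mu_t$ by \eqref{E:mut}, with $(x,z)$ in place of $(X,Z)$. Then $0\le m_t<\infty$, $\mu_t\in\Mc$, and for $y>0$
\begin{gather}
\bar\mu_t(y)=\bar\mu_0(t+y)+z(t)-\int_0^t\ell(t+y-s)\,dx(s),\label{E:cdf}\\
x(t+y)-x(t)=K*\big(\bar\mu_t+z(t+\cdot)-z(t)\big)(y).\label{E:restart}
\end{gather}
The map $(t,\mu_0,z)\mapsto\mu_t$ is continuous on the set of such triples.
\end{lemma}
\begin{proof}
We have $ax+1*(\ell*dx)=L*x=1*(\bar\mu_0+z)$ on $[0,t]$. Since $ax$ is non-decreasing, $\ell*dx\le\bar\mu_0+z$ almost everywhere on $[0,t]$. The measure $dx$ has no atoms, so the functions $(\ell\wedge k)*dx$ are continuous. Their increasing limit $\ell*dx$ is thus lower semicontinuous. Approaching $t$ from the left gives $m_t\ge0$. Also $m_t<\infty$, because $\ell$ is bounded below on $(0,t]$. Now \eqref{E:cdf} follows from the definitions, and it shows that $\mu_t\in\Mc$.

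For $y\ge0$ let $G(y)=K*(\bar\mu_0+z(\cdot\wedge t))(t+y)-x(t)$, so that
\[
K*(\bar\mu_0+z(\cdot\wedge t))=x(\cdot\wedge t)+G(\cdot-t).
\]
Convolve with $L$ and take the increment between $t$ and $t+y$. By \eqref{E:cdf}, this gives $L*G=1*\bar\mu_t$. Hence $G=K*\bar\mu_t$, which is \eqref{E:restart}.

Finally, $G(y)$ is continuous in $(t,\mu_0,z)$ for each $y$. Along a convergent sequence of triples, the measures $\mu_t$ are relatively compact by \eqref{E:mass}. The limit of $G$ identifies their only limit point.
\end{proof}

\begin{lemma}\label{L:mollifier}
Let $K\in\Kc$. There exist $0\le\phi_n\in C_c^\infty((0,\frac1n))$ with $|\int\phi_n-1|<\frac1n$ and $\phi_n*K\le K$. Moreover, $K$ is essentially bounded away from zero on compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
For $w>0$ let $Q_w=(wr_w)*(wr_w)$. This function is lower semicontinuous, as an increasing limit of convolutions of bounded functions. It satisfies $Q_w*K\le K$, and $Q_w\to\delta_0$ vaguely. Choose $w$ with $|\int_0^{1/n}Q_w-1|<\frac1n$. Approximating $Q_w$ from below by functions in $C_c^\infty((0,\frac1n))$ gives $\phi_n$.

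Fix $t>0$ and an integer $m>1/t$. The continuous function $k=\phi_m*K\le K$ is positive on some open interval $J\subset(0,t)$. Take $n$ with $\frac1n<|J|$, a point $e$ with $\phi_n(e)>0$, and an integer $j\ge1$ with $t-je\in J$. Then $K\ge\phi_n^{*j}*k$. The right side is continuous and positive at $t$, and the claim follows by compactness.
\end{proof}

\end{document}
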